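\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{main}{Theorem}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\U}{\mathrm{U}}

\begin{document}

\title[A path of endomorphisms and the 3-handle factor]
{A path of endomorphisms of $L(\F_2)$\\ and the 3-handle factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We join the identity of $L(\F_2)$ to a reducible endomorphism by an explicit
path, and obtain an elementary proof of the theorem of \cite{GKEP25} that the
3-handle II$_1$ factor is not elementarily equivalent to $L(\F_2)$.
\end{abstract}

\maketitle

This note gives a self-contained proof of a theorem of Gao, Kunnawalkam
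Elayavalli and Patchell \cite{GKEP25}: their 3-handle factor $M$, a variant of
the non Gamma factor of \cite{CIKE23}, is not elementarily equivalent to
$L(\F_2)$ and has commutation diameter $3$ or $4$. The deep part of the known
proofs concerns $L(\F_2)$. In \cite{GKEP25} it is supplied by 1-bounded entropy
\cite{Jun07,Hay18} or by random matrices \cite{JKE24}. One can instead apply a
theorem of Peterson \cite[Theorem 1.3]{Pet26}, which rests on malleable
deformations, ultraproducts of bimodules and a quantitative form of Connes'
theorem that amenable factors are hyperfinite. Here all of these tools are
replaced by one explicit path of endomorphisms of $L(\F_2)$ (Claim~\ref{path}).

Peterson's work is the closest to ours. The idea that property (T) carries
unitary conjugacy along a whole path, even inside an ultrapower, is his, and it
refines an argument of Connes \cite{Con80}. He applies it to paths of
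automorphisms. Our observation is that a path of \emph{endomorphisms} can end at
a map whose range has nontrivial relative commutant, and then nothing is left to
prove. (The topology of spaces of embeddings is also used in \cite{GKE26}, for
reduced free group C$^*$-algebras.) On the side of $M$ we show, as in
\cite{GKEP25}, that $SL_3(\Z)$ has trivial relative commutant. An average over
matrix units and a word computation of the kind found in
\cite[Section 3]{GJKEP26} take the place of intertwining theory and the Haagerup
property. Beyond basic facts about tracial von Neumann algebras, the only result
we quote is property (T) for $SL_3(\Z)$.

\subsection*{The factor}
For tracial von Neumann algebras $B\subset N$, put
$\Omega(N,B)=N*_B(B\mathbin{\bar\otimes}L(\Z))$. The generator $w$ of $L(\Z)$ is
a Haar unitary commuting with $B$. By the definition of the amalgamated free
product, $L^2(\Omega(N,B))\ominus L^2(N)$ is the closed span of the
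\emph{reduced words}
\[
x_0w^{k_1}x_1\cdots w^{k_m}x_m,
\]
where $m\geq1$, $k_i\neq0$, $x_i\in N$, and $E_B(x_i)=0$ for $0<i<m$.

We recall the construction of \cite{GKEP25}. Let $\Gamma=SL_3(\Z)$, viewed as a
group of unitaries in the II$_1$ factor $M_1=L(\Gamma)$. Given $M_n$ and
unitaries $u_n,v_n\in M_n$, set $A_1=\{u_n\}''$, $A_2=\{v_n\}''$ and
\[
N_1=\Omega(M_n,A_1),\qquad N_2=\Omega(N_1,A_2),\qquad
M_{n+1}=\Omega(N_2,\{w_1,w_2\}''),
\]
where $w_1,w_2,w_3$ denote the unitaries adjoined in these three steps. Thus
consecutive terms of $u_n,w_1,w_3,w_2,v_n$ commute. To choose the pairs, fix a
bijection $(\sigma_1,\sigma_2):\mathbb N\to\mathbb N^2$ with $\sigma_1(n)\leq n$,
pick a $\|\cdot\|_2$-dense sequence in $\U(M_k)^2$ as soon as $M_k$ is built, and
let $(u_n,v_n)$ be term number $\sigma_2(n)$ of the sequence for
$M_{\sigma_1(n)}$. The 3-handle factor is $M=(\bigcup_nM_n)''$. By Kaplansky's
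density theorem the pairs $(u_n,v_n)$ are dense in $\U(M)^2$.

Property (T) for $\Gamma$ \cite{Kaz67,BHV08} says that there are a finite set
$S\subset\Gamma$ and $\kappa>0$ such that any unitary representation of $\Gamma$
with a unit vector $\xi$ satisfying $\max_{g\in S}\|g\xi-\xi\|<\kappa$ has a
nonzero invariant vector. We fix $S$ and $\kappa$. Call a homomorphism
$\pi:\Gamma\to\U(P)$ \emph{irreducible} if $\pi(\Gamma)'\cap P=\C$. We will see
that one exists when $P$ is an ultrapower of $M$, and that none exists when $P$
is an ultrapower of $L(\F_2)$.

\subsection*{Showing that $\Gamma$ is irreducible in $M^\cU$}
The following is a special case of \cite[Theorem 1.1]{IPP08} which can be checked
directly.

\begin{claim}\label{comm}
Let $Q\subset N$ be a II$_1$ subfactor. Suppose that $L^2(N)$ is the closed span
of elements $x\in N$ for which the set $E_B(x^*Qx)$ is commutative. Then
$Q'\cap\Omega(N,B)\subset N$.
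\end{claim}

\begin{proof}
It suffices to show that $Q'\cap\Omega(N,B)$ is orthogonal to each reduced word
$xy$, where $x$ is as in the hypothesis and $y=w^{k_1}x_1\cdots w^{k_m}x_m$. Take
$d\times d$ matrix units $e_{ij}\in Q$ with $\sum_ie_{ii}=1$, and put
$\beta_{ij}=E_B(x^*e_{ij}x)$. The matrix $[\beta_{ij}]$ is positive and its
entries lie in an abelian C$^*$-algebra, so
\[
\sum_{i,j}|\beta_{ij}|^2\leq\sum_{i,j}\beta_{ii}\beta_{jj}
=E_B(x^*x)^2\leq\|x\|^4.
\]
The conditional expectation onto the relative commutant of the $e_{ij}$ is
$\Phi(z)=\frac1d\sum_{i,j}e_{ij}ze_{ji}$. Since $y^*(x^*e_{ij}x-\beta_{ij})y$ is
a reduced word, it is orthogonal to $N$. As $\sum_{i,j}\|e_{ji}\|_2^2=d$, the
Cauchy--Schwarz inequality gives
\[
\|\Phi(xy)\|_2^2=\tau\big(y^*x^*\Phi(xy)\big)
=\frac1d\sum_{i,j}\tau(y^*\beta_{ij}\,y\,e_{ji})
\leq\frac{\|x\|^2\|y\|^2}{\sqrt d}.
\]
The range of $\Phi$ contains $Q'\cap\Omega(N,B)$, and $d$ is arbitrary.
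\end{proof}

We apply this with $Q=M_1$ to the three steps from $M_n$ to $M_{n+1}$. In the
first two, $B$ is abelian. In the third, $B=\{w_1,w_2\}''$, and $L^2(N_2)$ is the
closed span of the \emph{words} $x=x_0c_1x_1\cdots c_mx_m$, where $m\geq0$,
$x_i\in M_n$, and each $c_i$ is a nonzero power of $w_1$ or of $w_2$. The
\emph{degree} of such an expression is the product $c_1\cdots c_m$, computed in
the free group on the symbols $w_1,w_2$.

A word of nontrivial degree has trace zero, by induction on $m$. Indeed, suppose
that $c_i$ and $c_{i+1}$ are powers of the same $w_l$. They commute with
$E_{A_l}(x_i)$, so replacing $x_i$ by $E_{A_l}(x_i)$ yields a shorter word of the
same degree. Subtracting it, we may assume that $E_{A_l}(x_i)=0$ at every such
place. Now each maximal stretch of $x$ without $w_2$ is either a single $x_i$ or
a reduced word of $N_1$, and in the latter case it is orthogonal to
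$M_n\supset A_2$. So $x$ is a reduced word of $N_2$ if $w_2$ occurs, and of $N_1$
otherwise. In both cases $\tau(x)=0$.

If $x$ is any word and $q\in M_1$, then $x^*qx$ is a word of trivial degree. Hence
$\tau(c\,x^*qx)=0=\tau(c)$ for every $c\neq1$ in the group generated by $w_1,w_2$,
which means that $E_B(x^*qx)$ is a scalar. Claim~\ref{comm} therefore applies to
all three steps, and $M_1'\cap M_n=\C$ for every $n$. Any $z\in M_1'\cap M$ is the
limit of the elements $E_{M_n}(z)\in M_1'\cap M_n$, so $M_1'\cap M=\C$. Thus
$\Gamma$ acts by conjugation on $L^2(M)\ominus\C$ without nonzero invariant
vectors, and
\[
\kappa\|z-\tau(z)\|_2\leq\max_{g\in S}\|gz-zg\|_2\qquad(z\in M).
\]
This inequality passes to ultrapowers. For every ultrafilter $\cU$ we get
\begin{equation}\label{irr}
\Gamma'\cap M^\cU=\C.
\end{equation}
In particular, $M$ is a II$_1$ factor without property Gamma.

\subsection*{Showing that $\Gamma$ is never irreducible in $L(\F_2)^\cV$}
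Write $L=L(\F_2)$, with canonical generators $a,b$. The main point of the note is
the following construction.

\begin{claim}\label{path}
There are trace preserving unital $*$-endomorphisms $\theta_t$ of $L$, for
$t\in[0,1]$, such that $t\mapsto\theta_t(x)$ is $\|\cdot\|_2$-continuous for each
$x\in L$, $\theta_0=\mathrm{id}$, and $\theta_1(L)$ commutes with a nonscalar
element $r\in L$.
\end{claim}

\begin{proof}
Call a pair of unitaries in $L$ \emph{free} if every nontrivial element of $\F_2$,
evaluated at the pair, has trace zero. A free pair is the image of $(a,b)$ under a
unique trace preserving endomorphism. These endomorphisms are
$\|\cdot\|_2$-isometries and $\C\F_2$ is dense, so a $\|\cdot\|_2$-continuous path
of free pairs gives a pointwise continuous path of endomorphisms. We move $(a,b)$
through free pairs in two stages.

Identify the circle with $[0,1)$ via $\lambda\mapsto e^{2\pi i\lambda}$. For
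$0\leq t\leq\frac12$, let $f_t$ wind each of $[0,t)$ and $[t,1)$ once around the
circle:
\[
f_t(\lambda)=
\begin{cases}
e^{2\pi i\lambda/t},&\lambda<t,\\
e^{2\pi i(\lambda-t)/(1-t)},&\lambda\geq t.
\end{cases}
\]
Each $f_t$ preserves Haar measure, so $(f_t(a),f_t(b))$ is a free pair. It depends
continuously on $t$ by dominated convergence, and it runs from $(a,b)$ to
$(a^2,b^2)$.

Let $\varepsilon$ be $1$ on $[0,\frac12)$ and $-1$ on $[\frac12,1)$, and put
$r=\varepsilon(a)$, $s=\varepsilon(b)$ and $D=\{r,s\}''$. Rotation by a half turn
shows that $\tau(a^{2k}r)=\tau(b^{2k}s)=0$ for all $k\in\Z$. By freeness, the
group generated by $a^2,r,b^2,s$ is
\[
G=\big(\langle a^2\rangle\times\langle r\rangle\big)*
\big(\langle b^2\rangle\times\langle s\rangle\big)
\cong(\Z\times\Z/2)*(\Z\times\Z/2),
\]
and $\tau$ vanishes on $G\setminus\{1\}$. If $m\geq1$ and $c_1,\dots,c_m$ are
alternately nonzero powers of $a^2$ and of $b^2$, then
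\[
\tau(y_0c_1y_1\cdots c_my_m)=0\qquad(y_0,\dots,y_m\in D).
\]
For $y_i\in\langle r,s\rangle$ this holds because the product has nontrivial image
under the homomorphism $G\to\Z*\Z$ that kills $r$ and $s$. The general case
follows by linearity and normality in each $y_i$. Consequently $(a^2,ub^2u^*)$ is
a free pair for every $u\in\U(D)$.

The symmetries $r$ and $s$ are conjugate in $D$, by the standard argument for two
projections. Namely, $h=r+s=r(1+rs)$ has trivial kernel because $rs$ is a Haar
unitary. Also $hs=rh$, and $h^2$ commutes with $s$. So $u=\operatorname{sgn}(h)$
is a unitary in $D$ with $us=ru$. For the second stage, conjugate $b^2$ along a
path from $1$ to $u$ in $\U(D)$. We arrive at the free pair $(a^2,ub^2u^*)$, both
of whose entries commute with $r=usu^*$.
\end{proof}

We now run the Connes--Peterson argument along this path.

\begin{claim}\label{none}
For any ultrafilter $\cV$ on any set $J$, there is no irreducible homomorphism
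$\pi:\Gamma\to\U(L^\cV)$.
\end{claim}

\begin{proof}
Suppose that $\pi$ is irreducible. For $g\in S$ write $\pi(g)=(x_{g,j})_j$, and
for $j\in J$ define
\[
\delta_j(t)=\inf_{v\in\U(L)}\ \max_{g\in S}\
\|x_{g,j}\,v-v\,\theta_t(x_{g,j})\|_2.
\]
Then $\delta_j(0)=0$, and $\delta_j$ is continuous because
\[
|\delta_j(t)-\delta_j(t')|\leq
\max_{g\in S}\|\theta_t(x_{g,j})-\theta_{t'}(x_{g,j})\|_2.
\]
Let $t_j$ be the largest $t\in[0,1]$ with $\delta_j(t)\leq\kappa/2$. By continuity,
\begin{equation}\label{alt}
t_j=1\quad\text{or}\quad\delta_j(t_j)=\kappa/2.
\end{equation}
The formula $\Theta((z_j)_j)=(\theta_{t_j}(z_j))_j$ defines an endomorphism of
$L^\cV$. Put $\rho=\Theta\circ\pi$.

Since $\delta_j(t_j)\leq\kappa/2$ for all $j$, some unitary $v\in L^\cV$ satisfies
$\|\pi(g)v\rho(g)^*-v\|_2<\kappa$ for all $g\in S$. Property (T) gives a nonzero
$\xi\in L^2(L^\cV)$ with $\pi(g)\xi=\xi\rho(g)$ for all $g\in\Gamma$. The spectral
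projections of $\xi\xi^*$ commute with $\pi(\Gamma)$, so $\xi\xi^*$ is a scalar. As
$L^\cV$ is finite, $\xi$ is a unitary after rescaling.

Lifting $\xi$ to a family of unitaries in $L$ shows that
$\lim_{j\to\cV}\delta_j(t_j)=0$. By \eqref{alt}, $t_j=1$ for $\cV$-almost every
$j$. Hence $r$ commutes with $\rho(\Gamma)$, and the nonscalar element $\xi r\xi^*$
commutes with $\pi(\Gamma)$. This is a contradiction.
\end{proof}

\subsection*{Bounding the commutation diameter}
Let $\omega$ be a countably incomplete ultrafilter, such as a free ultrafilter on
$\mathbb N$. Form the graph whose vertices are the Haar unitaries of $M^\omega$,
two being adjacent when they commute. The commutation diameter $\mathfrak D(M)$ of
\cite{KEP25} is the supremum of the distances between Haar unitaries of $M$ that
lie in the same component. By density, any pair of vertices has the form
$((u_{n(i)})_i,(v_{n(i)})_i)$ for suitable indices $n(i)$. The unitaries
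$w_1,w_3,w_2$ adjoined at the stages $n(i)$ define three Haar unitaries of
$M^\omega$ which link this pair. So the graph is connected and
$\mathfrak D(M)\leq4$.

For the lower bound, consider the elements
\[
g=\begin{pmatrix}1&1&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
p=\begin{pmatrix}0&0&1\\1&0&0\\0&1&0\end{pmatrix}
\]
of $\Gamma$. The conjugates of $g$ by powers of $p$, together with their
commutators, include the six elementary matrices $I+E_{ij}$. So $g$ and $gp$
generate $\Gamma$. Both have infinite order: for $gp$, the characteristic
polynomial $X^3-X^2-1$ has a root larger than $1$. They are therefore Haar
unitaries of $M$. By \eqref{irr} no vertex commutes with both, so their distance is
at least $3$.

Finally, by \eqref{irr} an isomorphism $M^\cU\to L(\F_2)^\cV$ would restrict to an
irreducible homomorphism on $\Gamma$, which Claim~\ref{none} forbids. We have
proved the theorem of \cite{GKEP25} in full.

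\begin{main}
The 3-handle factor $M$ is a II$_1$ factor without property Gamma, and
$M^\cU\ncong L(\F_2)^\cV$ whenever $\cU$ and $\cV$ are ultrafilters on arbitrary
sets. Its commutation diameter satisfies $3\leq\mathfrak D(M)\leq4$.
\end{main}

\begin{thebibliography}{GJKEP26}

\bibitem[BHV08]{BHV08}
Bachir Bekka, Pierre de la Harpe, and Alain Valette, \emph{Kazhdan's property
(T)}, New Mathematical Monographs, vol.~11, Cambridge University Press, 2008.

\bibitem[CIKE23]{CIKE23}
Ionu\c{t} Chifan, Adrian Ioana, and Srivatsav Kunnawalkam~Elayavalli, \emph{An
exotic II$_1$ factor without property Gamma}, Geom. Funct. Anal. \textbf{33}
(2023), no.~5, 1243--1265.

\bibitem[Con80]{Con80}
Alain Connes, \emph{A factor of type II$_1$ with countable fundamental group},
J. Operator Theory \textbf{4} (1980), no.~1, 151--153.

\bibitem[GJKEP26]{GJKEP26}
David Gao, David Jekel, Srivatsav Kunnawalkam~Elayavalli, and Gregory Patchell,
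\emph{Exotic full factors via weakly coarse bimodules}, 2026, arXiv:2602.00930.

\bibitem[GKE26]{GKE26}
David Gao and Srivatsav Kunnawalkam~Elayavalli, \emph{Non-isomorphism of reduced
free group C$^*$-algebras}, 2026, arXiv:2602.09995.

\bibitem[GKEP25]{GKEP25}
David Gao, Srivatsav Kunnawalkam~Elayavalli, and Gregory Patchell,
\emph{3-handle construction on II$_1$ factors}, 2025, arXiv:2504.02003.

\bibitem[Hay18]{Hay18}
Ben Hayes, \emph{1-bounded entropy and regularity problems in von Neumann
algebras}, Int. Math. Res. Not. IMRN (2018), no.~1, 57--137.

\bibitem[IPP08]{IPP08}
Adrian Ioana, Jesse Peterson, and Sorin Popa, \emph{Amalgamated free products of
weakly rigid factors and calculation of their symmetry groups}, Acta Math.
\textbf{200} (2008), no.~1, 85--153.

\bibitem[JKE24]{JKE24}
David Jekel and Srivatsav Kunnawalkam~Elayavalli, \emph{Upgraded free independence
phenomena for random unitaries}, 2024, arXiv:2404.17114.

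\bibitem[Jun07]{Jun07}
Kenley Jung, \emph{Strongly 1-bounded von Neumann algebras}, Geom. Funct. Anal.
\textbf{17} (2007), no.~4, 1180--1200.

\bibitem[Kaz67]{Kaz67}
David Kazhdan, \emph{Connection of the dual space of a group with the structure of
its closed subgroups}, Funct. Anal. Appl. \textbf{1} (1967), 63--65.

\bibitem[KEP25]{KEP25}
Srivatsav Kunnawalkam~Elayavalli and Gregory Patchell, \emph{Sequential commutation
in tracial von Neumann algebras}, J. Funct. Anal. \textbf{288} (2025), no.~4, Paper
No. 110719.

\bibitem[Pet26]{Pet26}
Jesse Peterson, \emph{On ultraproduct approximations and property (T) factors},
2026, arXiv:2605.16669.

\end{thebibliography}

\end{document}
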